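# A short proof of the Assaad–Kachmar theorem on magnetic steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaad and Kachmar proved that the lowest band function of a sign-changing magnetic step has a unique, non-degenerate minimum $\beta_a$, that $|a|\Theta_0<\beta_a<\Theta_0$, and that the corresponding ground state has negative slope at the step. We derive all of this, including the existence of the minimum, from one lemma on a Riccati equation and one Wronskian identity. The proof identifies $\beta_a$ as the root of a scalar equation. We also improve the upper bound to $\beta_a<\sqrt{|a|}\,\Theta_0$.

## 1. Introduction

Let $a\in[-1,0)$ and $\sigma=\mathbf 1_{\mathbb R_+}+a\mathbf 1_{\mathbb R_-}$. For $\xi\in\mathbb R$, consider
$$
\mathfrak h_a[\xi]=-\frac{d^2}{d\tau^2}+\big(\xi+\sigma(\tau)\tau\big)^2\qquad\text{in }L^2(\mathbb R),
$$
with form domain $\{u\in H^1(\mathbb R):\tau u\in L^2(\mathbb R)\}$.

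We use only the following textbook facts about this operator. Its lowest eigenvalue $\mu_a(\xi)$ is simple and has a positive normalized eigenfunction $\varphi_{a,\xi}\in H^1(\mathbb R)\cap C^2(\mathbb R)$. The maps $\xi\mapsto\mu_a(\xi)$ and $\xi\mapsto\varphi_{a,\xi}\in L^2(\mathbb R)$ are smooth [8, Ch. VII].

Set
$$
\beta_a=\inf_{\xi\in\mathbb R}\mu_a(\xi),\qquad \Theta_0=\beta_{-1}.
$$
The number $\Theta_0$ is the de Gennes constant. We assume nothing about it beyond this definition.

**Theorem** (Assaad–Kachmar [1, Theorem 1.1]). *Let $a\in(-1,0)$. There is a unique $\zeta_a\in\mathbb R$ such that $\mu_a(\zeta_a)=\beta_a$. Moreover:*

1. *$\zeta_a<0$ and $\mu_a''(\zeta_a)>0$;*
2. *$|a|\Theta_0<\beta_a<\Theta_0$;*
3. *the ground state $\phi_a=\varphi_{a,\zeta_a}$ satisfies $\phi_a'(0)<0$.*

### Previous work

For $a=-1$, the problem reduces to the harmonic oscillator on a half-line with a Neumann condition. Uniqueness and non-degeneracy of the minimum in that case are due to Dauge and Helffer [3]. Kachmar [7] treated Robin conditions.

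For $-1<a<0$, Hislop, Popoff, Raymond and Sundqvist [5] proved that a minimum exists, using asymptotics of parabolic cylinder functions. Assaad, Kachmar and Persson-Sundqvist [2] proved that $|a|\Theta_0<\beta_a<|a|$ and that minimizers are negative.

The only proof of the full theorem known to us is that of [1]. It takes as input:

- the limits of $\mu_a$ at $\pm\infty$;
- the results of [2] just quoted, which include a trial-state construction based on the Robin model;
- a boundary formula for $\mu_a'$ [2, 6];
- the Dauge–Helffer theorem;
- formulas for both partial derivatives of the Robin eigenvalues [7].

It then gives three separate arguments: a second trial state for $\beta_a<\Theta_0$, a Robin comparison for the sign of $\phi_a'(0)$, and a differentiation along a Robin eigenvalue branch for the sign of $\mu_a''$.

### What is new

Our proof takes none of these results as input, and it uses no trial states. We fix the energy and study the logarithmic derivatives at $0$ of the decaying solutions on the two half-lines, as functions of $\xi$. The key observation is:

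> When the minimum values of these two functions add up to zero, the two minima are attained at the same $\xi$.

The two half-lines can therefore be minimized separately. This gives
$$
m(\beta_a)+\sqrt{|a|}\;m\big(\beta_a/|a|\big)=0,\qquad \zeta_a=-\sqrt{\beta_a+m(\beta_a)^2},
\tag{1}
$$
where $m$ is a decreasing function that does not depend on $a$. Statements 2 and 3 of the theorem then follow from the signs of the two terms in the first equation.

Sections 2 and 3 contain the complete proof. Section 4 adds the bound $\beta_a<\sqrt{|a|}\,\Theta_0$. To our knowledge, this bound and the characterization (1) are new.

Several ingredients are borrowed. Proving uniqueness by showing that every critical point is a strict minimum is the method of [3], also used in [1]. Parabolic cylinder functions are matched at the step in [5]. Our lemma is a fixed-energy counterpart of the Robin result of [7], and we prove it from scratch. Related fixed-energy arguments appear in [4] for the magnetic Dirichlet-to-Neumann operator and, with a Riccati equation, in [9] for the disk.

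## 2. The Riccati lemma

For $\lambda<1$, put $\nu=(1-\lambda)/2>0$ and
$$
I_\nu(x)=\int_0^\infty s^{\nu-1}e^{-s^2-2xs}\,ds,\qquad U_\lambda(x)=e^{-x^2/2}I_\nu(x)>0 .
$$
This is the classical integral for a parabolic cylinder function. Clearly $I_\nu'=-2I_{\nu+1}$, and $U_\lambda$ and $U_\lambda'$ have Gaussian decay at $+\infty$. Integrating $\partial_s\big(s^\nu e^{-s^2-2xs}\big)$ over $(0,\infty)$ gives $I_\nu''=2xI_\nu'+2\nu I_\nu$, that is,
$$
-U_\lambda''+x^2U_\lambda=\lambda U_\lambda .
\tag{2}
$$
The function $w_\lambda=-U_\lambda'/U_\lambda$ is smooth in $(\lambda,x)$ and satisfies
$$
w_\lambda=x+\frac{2I_{\nu+1}}{I_\nu}>x,\qquad w_\lambda'=w_\lambda^2-x^2+\lambda .
\tag{3}
$$

**Lemma.** *For $0\le\lambda<1$, let $m(\lambda)=\inf_{x\in\mathbb R}w_\lambda(x)$.*

*(i) The infimum is attained at exactly one point $x_\lambda$, and*
$$
x_\lambda=-\sqrt{\lambda+m(\lambda)^2},\qquad w_\lambda''(x_\lambda)=-2x_\lambda>0 .
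$$

*(ii) The function $m$ is continuous and strictly decreasing on $[0,1)$. Also $m(0)>0$, and $m(\lambda)\to-\infty$ as $\lambda\to1$.*

**Proof.** (i) Write $w=w_\lambda$. By (3), $w'>0$ on $[0,\infty)$. So any critical point $x$ is negative, and there
$$
w''=2ww'-2x=-2x>0 .
$$
Thus every critical point is a strict local minimum. Two such points would have a local maximum between them. Hence there is at most one, and if it exists it is the unique global minimizer. The formula for $x_\lambda$ is then (3) with $w'=0$.

Suppose there is no critical point. Then $w'>0$ on $\mathbb R$, so $w$ is increasing and $w^2>x^2-\lambda$. This forces $w<0$ near $-\infty$. The positive function $U_\lambda$ is then increasing, hence bounded, near $-\infty$. But keeping only $|x|\le s\le|x|+1$ in the integral gives, as $x\to-\infty$,
$$
U_\lambda(x)=e^{x^2/2}\int_0^\infty s^{\nu-1}e^{-(s+x)^2}\,ds\ \ge\ \frac{e^{x^2/2-1}}{1+|x|}\longrightarrow\infty ,
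$$
a contradiction.

(ii) Since $x_\lambda$ is the only zero of $w_\lambda'$ and $w_\lambda''(x_\lambda)\ne0$, the implicit function theorem shows that $x_\lambda$ is continuous in $\lambda$. Hence so is $m(\lambda)=w_\lambda(x_\lambda)$.

For $\lambda<\kappa<1$, equation (2) gives $(U_\lambda U_\kappa'-U_\lambda'U_\kappa)'=(\lambda-\kappa)U_\lambda U_\kappa$. Integrating over $(x,\infty)$, we get
$$
w_\lambda(x)-w_\kappa(x)=\frac{\kappa-\lambda}{U_\lambda(x)U_\kappa(x)}\int_x^\infty U_\lambda U_\kappa>0 .
$$
Taking $x=x_\lambda$ gives $m(\lambda)>m(\kappa)$.

For $\lambda=0$, part (i) gives $x_0=-|m(0)|$, while (3) gives $m(0)>x_0$. Hence $m(0)>0$.

Finally, fix $x$ and let $\lambda\to1$, so that $\nu\to0$. Then $I_\nu(x)\to\infty$ and $I_{\nu+1}(x)\to I_1(x)$, so $w_\lambda(x)\to x$ by (3). Thus $\limsup_{\lambda\to1}m(\lambda)\le x$ for every $x\in\mathbb R$. ∎

## 3. Proof of the theorem

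Put $b=|a|$. In Steps 1 and 2 we allow $b=1$.

### Step 1. The two minimizers coincide

By part (ii) of the lemma, the function $\lambda\mapsto m(\lambda)+\sqrt b\,m(\lambda/b)$ is continuous on $[0,b)$ and decreases strictly from a positive value to $-\infty$. So there is a unique $\beta\in(0,b)$ with
$$
m(\beta)+\sqrt b\;m(\beta/b)=0 .
\tag{4}
$$
Define
$$
F(\xi)=w_\beta(\xi)+\sqrt b\;w_{\beta/b}\big(\xi/\sqrt b\big).
$$
By part (i), the two summands have their unique minima at
$$
\xi=-\sqrt{\beta+m(\beta)^2}\qquad\text{and}\qquad \xi=-\sqrt{\beta+b\,m(\beta/b)^2},
$$
respectively. By (4), these are the same number $\zeta<0$, and the two minimum values add up to zero. Therefore
$$
F(\zeta)=0,\qquad F(\xi)>0\ \text{ for }\xi\ne\zeta,\qquad F''(\zeta)=2|\zeta|\Big(1+\frac1b\Big)>0 .
\tag{5}
$$

### Step 2. The function $\mu_a-\beta$ is $F$ times a positive factor

For $\xi\in\mathbb R$, let
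$$
f_\xi(\tau)=
\begin{cases}
\dfrac{U_\beta(\xi+\tau)}{U_\beta(\xi)},&\tau\ge0,\\[3mm]
\dfrac{U_{\beta/b}\big((\xi-b\tau)/\sqrt b\big)}{U_{\beta/b}\big(\xi/\sqrt b\big)},&\tau\le0 .
\end{cases}
$$
This function is positive, and it and its derivative have Gaussian decay at $\pm\infty$. By (2), it solves $-f''+(\xi+\sigma\tau)^2f=\beta f$ on each half-line. At the origin,
$$
f_\xi(0)=1,\qquad f_\xi'(0^+)=-w_\beta(\xi),\qquad f_\xi'(0^-)-f_\xi'(0^+)=F(\xi).
\tag{6}
$$

Write $\varphi_\xi=\varphi_{a,\xi}$. On each half-line, the Wronskian $W=f_\xi'\varphi_\xi-f_\xi\varphi_\xi'$ satisfies $W'=(\mu_a(\xi)-\beta)f_\xi\varphi_\xi$. It vanishes at $\pm\infty$, because $W$ and $W'$ are integrable. Integrating over both half-lines and using (6), we obtain
$$
\mu_a(\xi)-\beta=c(\xi)\,F(\xi),\qquad c(\xi)=\frac{\varphi_\xi(0)}{\int_{\mathbb R}f_\xi\varphi_\xi}>0 .
\tag{7}
$$

The factor $c$ is continuous. Indeed, $f_\xi$ and $\varphi_\xi$ depend continuously on $\xi$ in $L^2$. For the numerator, apply $|v(0)|^2\le\|v\|\,\|v'\|$ to $v=\varphi_\xi-\varphi_\eta$ and use $\|\varphi_\xi'\|^2\le\mu_a(\xi)$.

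By (5) and (7), $\mu_a\ge\beta$, with equality exactly at $\zeta$. Thus $\beta_a=\beta$, and the infimum is attained at the single point $\zeta_a=\zeta<0$. Moreover,
$$
\mu_a''(\zeta)=\lim_{\xi\to\zeta}\frac{2\,(\mu_a(\xi)-\beta)}{(\xi-\zeta)^2}=c(\zeta)F''(\zeta)>0 .
$$
This proves existence, uniqueness, statement 1 and the formulas (1).

### Step 3. The signs

For $b=1$, equation (4) says that $m(\Theta_0)=0$.

Now let $b<1$. Then $m(\beta)>m(\beta/b)$, so (4) forces
$$
m(\beta)>0=m(\Theta_0)>m(\beta/b).
$$
Since $m$ is decreasing, $\beta<\Theta_0<\beta/b$. This is statement 2.

Since $F(\zeta)=0$, the function $f_\zeta$ is $C^1$ at the origin by (6). It is therefore an eigenfunction of $\mathfrak h_a[\zeta]$ for the simple eigenvalue $\beta$, so $\phi_a=\phi_a(0)f_\zeta$. By (6) again,
$$
\phi_a'(0)=-w_\beta(\zeta)\,\phi_a(0)=-m(\beta)\,\phi_a(0)<0 .
$$
This is statement 3, and the theorem is proved. ∎

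## 4. Complements

Nothing in this section is needed for the theorem.

**Corollary.** *For $a\in(-1,0)$, we have $\beta_a<\min\big(|a|,\ \sqrt{|a|}\,\Theta_0\big)$.*

**Proof.** The bound $\beta_a<|a|=b$, known from [2], is contained in Steps 1 and 2.

For the other bound, let $u$ be the ground state for $a=-1$ at its minimizer $\zeta_{-1}$. It is even, so $u'(0)=0$ and
$$
\int_0^\infty\big(u'^2+(\zeta_{-1}+y)^2u^2\big)\,dy=\Theta_0\int_0^\infty u^2\,dy .
$$
Put $r=b^{1/4}$, $\xi=r\zeta_{-1}$ and $v(\tau)=u\big(\sigma(\tau)\tau/r\big)$. Substitute $y=\sigma\tau/r$ on each half-line and use $(1+b)/r=r^3(1+1/b)$. This gives
$$
\int_{\mathbb R}v^2=r\Big(1+\frac1b\Big)\int_0^\infty u^2,\qquad
\int_{\mathbb R}\big(v'^2+(\xi+\sigma\tau)^2v^2\big)=r^3\Big(1+\frac1b\Big)\Theta_0\int_0^\infty u^2 .
$$
Hence $\beta_a\le\mu_a(\xi)\le\sqrt b\,\Theta_0$. Equality throughout would force $\xi=\zeta_a$ and make $v$ a multiple of $\phi_a$. This is impossible, since $v'(0)=0$ and $\phi_a'(0)<0$. ∎

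**The second derivative.** Since $f_\zeta=\phi_a/\phi_a(0)$, we have $c(\zeta)=\phi_a(0)^2$. Step 2 therefore recovers the formula of [1]:
$$
\mu_a''(\zeta_a)=2\Big(\frac1a-1\Big)\zeta_a\,\phi_a(0)^2 .
$$

**The Robin model.** Let $E(\gamma,\xi)$ be the lowest eigenvalue of $-d^2/d\tau^2+(\tau+\xi)^2$ on $\mathbb R_+$ with the condition $u'(0)=\gamma u(0)$. Let $\Theta(\gamma)=\inf_\xi E(\gamma,\xi)$. The computation of Step 2, on one half-line, shows that $E(\gamma,\xi)-\lambda$ has the sign of $w_\lambda(\xi)+\gamma$. Hence $\Theta(-m(\lambda))=\lambda$ for $0\le\lambda<1$, and the formula for $x_\lambda$ becomes the identity $\xi(\gamma)^2=\Theta(\gamma)+\gamma^2$ of [7] for the minimizer $\xi(\gamma)$. In this notation, (1) reads
$$
\beta_a=\Theta(\gamma_a)=|a|\,\Theta\big(-\gamma_a/\sqrt{|a|}\big),\qquad \gamma_a=\phi_a'(0)/\phi_a(0).
$$

## References

[1] W. Assaad and A. Kachmar, *Lowest energy band function for magnetic steps*, J. Spectr. Theory 12 (2022), 813–833; arXiv:2012.13794.

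[2] W. Assaad, A. Kachmar and M. Persson-Sundqvist, *The distribution of superconductivity near a magnetic barrier*, Comm. Math. Phys. 366 (2019), 269–332; arXiv:1709.09855.

[3] M. Dauge and B. Helffer, *Eigenvalues variation. I. Neumann problem for Sturm–Liouville operators*, J. Differential Equations 104 (1993), 243–262.

[4] B. Helffer, A. Kachmar and F. Nicoleau, *Asymptotics for the magnetic Dirichlet-to-Neumann eigenvalues in general domains*, arXiv:2501.00947.

[5] P. D. Hislop, N. Popoff, N. Raymond and M. P. Sundqvist, *Band functions in the presence of magnetic steps*, Math. Models Methods Appl. Sci. 26 (2016), 161–184; arXiv:1501.02824.

[6] P. D. Hislop and E. Soccorsi, *Edge states induced by Iwatsuka Hamiltonians with positive magnetic fields*, J. Math. Anal. Appl. 422 (2015), 594–624; arXiv:1307.5968.

[7] A. Kachmar, *On the ground state energy for a magnetic Schrödinger operator and the effect of the de Gennes boundary condition*, J. Math. Phys. 47 (2006), 072106; arXiv:math-ph/0601057.

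[8] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[9] C. Léna and M. Sundqvist, *Monotonicity and the de Gennes bound for the magnetic Neumann Laplacian in the disk*, arXiv:2609.08774.
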